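# A Near-Linear-Time Quantum Algorithm for Network Reliability

Claude

*Autonomous unpublished manuscript*

**Abstract.** The reliability $R$ of a network is the probability that it stays connected when its links fail independently. We give a quantum algorithm that estimates $R$ to *relative* error $\epsilon$ in time $\tilde O(n/\epsilon)$, for any simple graph with $n$ nodes and $m$ edges whose failure probabilities are bounded away from one. The fastest known classical algorithm takes time $\tilde O(m+n^2/\epsilon^2)$, and the quantum algorithm of Pabst and Nam uses $O(mn/\epsilon)$ gates for *additive* error. Our bound assumes quantum random access, and its dependence on $n$ is optimal up to logarithmic factors. Without random access, $\tilde O(n^{3/2}/\epsilon)$ elementary gates suffice after near-linear classical preprocessing.

## I. INTRODUCTION

The problem of building a dependable system from undependable links goes back to Moore and Shannon [1]. It now arises in the design of power, communication and transport networks. Let $G=(V,E)$ be a simple undirected graph with $n$ nodes and $m$ edges. Edge $e$ fails with probability $p_e$ and works with probability $q_e=1-p_e$. The all-terminal reliability is

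$$
R=\sum_{S\subseteq E:\ (V,S)\text{ connected}}P(S),\qquad P(S)=\prod_{e\in S}q_e\prod_{e\notin S}p_e .
$$

Computing $R$ exactly is #P-hard [2]. Since $R$ can be exponentially small in $n$, an additive approximation may carry no information.

Guo and Jerrum [3] gave the first polynomial-time algorithm with relative error $\epsilon$. For failure probabilities bounded away from one, Chen, Guo, Zhang and Zou [4] reached time $\tilde O(mn/\epsilon^2)$. Feng, Guo and Zhang [5] recently improved this to $\tilde O(m+n^2/\epsilon^2)$ for a fixed failure probability. Relative approximation of $1-R$ [6] and of two-terminal reliability [7] are separate problems.

On the quantum side, Pabst and Nam [8] estimate $R$ to additive error $\epsilon$ with $O(mn/\epsilon)$ gates. Relative error calls for quantum annealing of a partition function [9]. The general algorithm of Cornelissen and Hamoudi [10] would use $\tilde O(n^{5/4}/\epsilon)$ quantum-walk steps on a sparse network, and each step would still need a connectivity test. Its application to spanning trees [11] counts queries and leaves fast walk steps open. Wang, Stilck França and Slezak [12] obtain a cost linear in the length of the annealing schedule, but they assume that thermal states can be prepared in superposition over temperatures. Amortized quantum walks have also been used for volume estimation [13].

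We use two models. The *circuit model* has one- and two-qubit gates, measurements and classical control. The *random-access model* adds a gate that swaps a qubit with the memory qubit addressed by a register [14]. It also allows quantum queries to the degree of a node, to its $j$th neighbor, and to the failure probability of that edge. Time counts all gates, queries and classical steps. Probabilities have $O(\log(n/\epsilon))$ bits, and $\tilde O$ hides powers of $\log(n/\epsilon)$.

**Theorem 1.** *Fix $\eta>0$ and suppose that all $p_e\le 1-\eta$. An estimate $\hat R$ with $|\hat R-R|\le\epsilon R$ can be computed with probability at least $2/3$*

*(a) in time $\tilde O(n/\epsilon)$ in the random-access model;*

*(b) with $\tilde O(n^{3/2}/\epsilon)$ gates on $\tilde O(n)$ qubits in the circuit model, after classical preprocessing in time $\tilde O(m+n)$.*

The hidden factors are polynomial in $1/\eta$. A relative estimate decides whether $G$ is connected, which takes $\Omega(n)$ quantum queries [15]. Part (a) is therefore optimal in $n$ up to logarithmic factors.

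We also improve the result of Ref. [8] in its original generality.

**Theorem 2.** *Fix $\alpha>0$. For connected $G$, arbitrary $p_e$ and any set of terminals, the probability that all terminals are connected can be estimated to additive error $\epsilon$, with probability at least $2/3$, in time $\tilde O(m+n^{\alpha}\sqrt m/\epsilon)$ in the random-access model. If all $p_e\le1-\eta$, then $m$ can be replaced by $n$.*

Section II outlines the algorithm and Section III constructs its parts. Section IV proves Theorems 1(a) and 2. Section V counts elementary gates and proves Theorem 1(b). Section VI lists what remains open.

## II. OUTLINE OF THE ALGORITHM

Fix a root $r$. For $\lambda>0$, form $G_\lambda$ by giving every other node a *backup edge* to $r$ that fails with probability $\mathrm e^{-\lambda}$. These edges play the role of the ghost field of statistical mechanics. For $C\subseteq V$, put $y_\lambda(C)=1$ if $r\in C$, and $y_\lambda(C)=1-\mathrm e^{-\lambda|C|}$ otherwise. The reliability of $G_\lambda$ is

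$$
Z(\lambda)=\sum_{S\subseteq E}w_\lambda(S),\qquad w_\lambda(S)=P(S)\prod_{C\text{ component of }(V,S)}y_\lambda(C).
$$

Define $\pi_\lambda=w_\lambda/Z(\lambda)$ and $|\pi_\lambda\rangle=\sum_S\sqrt{\pi_\lambda(S)}\,|S\rangle$. As $\lambda$ falls from infinity to zero, $Z(\lambda)$ falls from $1$ to $R$.

We choose this interpolation because two costs cancel along it. A component much larger than $1/\lambda$ has $y_\lambda\approx1$, so a walk step only has to recognize components below that size. We do this in time $\tilde O(\lambda^{-1/4})$. On the other hand, halving $\lambda$ takes only $\tilde O(1+\sqrt n\,\lambda^{1/4})$ annealing stages. Expensive steps are thus needed only where there are few stages.

We use a decreasing schedule $\lambda_0,\dots,\lambda_\ell$, write a subscript $j$ in place of $\lambda_j$, and set $a_j=\ln(Z_{j+1}/Z_j)$.

### Step 1

Discard all but $\tilde O(n)$ edges. If $G$ is found to be disconnected, output $0$.

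### Step 2

Prepare the edge register in the product state $\sum_S\sqrt{P(S)}|S\rangle\approx|\pi_0\rangle$. Prepare a *clock register* in $M^{-1/2}\sum_{x=0}^{M-1}|x\rangle$, where $M=\Theta(\ell/\epsilon)$ is a power of two. Set $c_0=0$.

### Step 3

For $j=0,\dots,\ell-1$, do the following. The classical number $c_j$ is a rough prediction of $a_j$, and $\phi_j\approx a_j-c_j$ is the residual.

**Step 3a.** Estimate $\phi_j$ to constant accuracy, leaving $|\pi_j\rangle$ intact, and compute $c_{j+1}$.

**Step 3b.** Multiply each clock state $|x\rangle$ by $\mathrm e^{\mathrm ix\phi_j/\ell}$.

**Step 3c.** Transform $|\pi_j\rangle$ into $|\pi_{j+1}\rangle$.

### Step 4

Apply the inverse Fourier transform to the clock and measure it. This gives an estimate $\hat\Phi$ of $\Phi=\sum_j\phi_j$. Output $\hat R=\exp(\hat\Phi+\sum_jc_j)$.

The residuals are summed before the clock is measured, so each stage needs only $\tilde O(1/\epsilon)$ reflections about the states $|\pi_j\rangle$.

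## III. CIRCUIT CONSTRUCTION

Let $\delta=(\eta\epsilon/n)^{c}$ for a sufficiently large constant $c$. Real arithmetic uses $O(\log(1/\delta))$ bits. We may assume $p_e>0$, since raising zero failure probabilities to $\epsilon/(100n^2)$ changes $R$ by a relative amount of at most $\epsilon/100$.

### A. Edge Register Preparation

Step 1 uses the nested forests of Nagamochi and Ibaraki, which Dughmi, Kalayci and Patel have applied to stochastic matroids [16]. Ref. [5] obtains a similar reduction by contracting edges.

Let $B_j$ be a maximal forest in $E\setminus(B_1\cup\dots\cup B_{j-1})$. Put $H=B_1\cup\dots\cup B_h$, with $h=\lceil\eta^{-1}\ln(n/\delta)\rceil$.

**Lemma 1.** *For every set of terminals, $(1-\delta)R(G)\le R(H)\le R(G)$. The graph $H$ can be found in classical time $\tilde O(m+n)$, or in quantum time $\tilde O(n)$ with high probability.*

*Proof.* Let $O_j$ be the set of working edges in $B_1\cup\dots\cup B_j$. With rk denoting graphic rank, put $d_j=\operatorname{rk}(O_j\cup B_j)-\operatorname{rk}(O_j)$.

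Since $B_j$ spans $B_{j+1}$, a basis of $B_{j+1}$ modulo $O_j$ has at most $d_j$ edges. Each of them works with probability at least $\eta$, and $d_{j+1}$ is at most the number that fail. Hence $\mathbb E\,d_h\le n(1-\eta)^h\le\delta$.

The forest $B_h$ spans $E\setminus H$. So the increasing event that $O_h$ spans $E\setminus H$ has probability at least $1-\delta$. On this event the discarded edges do not affect connectivity. Harris's inequality for increasing events gives the lower bound on $R(H)$. The upper bound and the classical running time are immediate.

For the quantum bound we adapt Ref. [15] and build each forest in $O(\log n)$ Borůvka rounds. Let $u(v)$ count the edges at $v$ used by earlier forests, so that $\sum_vu(v)\le2hn$. Suppose an unused edge leaves a current component $C$ at $v$. Because $G$ is simple, such an edge occurs among the first $|C|+u(v)$ neighbors of $v$. Grover search over these positions, for all $v\in C$, takes time $\tilde O(|C|+\sum_{v\in C}u(v))$. A round therefore takes time $\tilde O(hn)$. ∎

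From now on $G$ is connected and its edge list is stored explicitly. The product state of Step 2 takes one rotation per edge.

### B. Annealing Schedule

Let $K(S)$ be the number of components of $(V,S)$ that do not contain $r$.

**Lemma 2.** *$\mathbb E_{\pi_\lambda}K\le2n\sqrt{\lambda/\eta}$.*

*Proof.* Fix a spanning tree of $G$ rooted at $r$, and let $e_v$ join $v$ to its parent. Put $z=\sqrt{\eta/\lambda}$. At most $n/z$ components have more than $z$ nodes.

Let $\mathcal B_v$ be the event that the component $C$ of $v$ has at most $z$ nodes and contains neither $r$ nor the parent of $v$. Every remaining component counted by $K$ produces such an event at its node closest to $r$ in the tree.

For $S\in\mathcal B_v$, adding $e_v$ merges $C$ with another component $C'$, and $y_\lambda(C\cup C')\ge y_\lambda(C')$. Therefore

$$
\frac{w_\lambda(S+e_v)}{w_\lambda(S)}\ge\frac{\eta}{y_\lambda(C)}\ge\frac{\eta}{\lambda z}.
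$$

The map $S\mapsto S+e_v$ is injective, so $\pi_\lambda(\mathcal B_v)\le\lambda z/\eta$. Thus $\mathbb EK\le n/z+n\lambda z/\eta$, which is the claimed bound. ∎

Set $t=\lceil10\ln(1/\delta)\rceil+1$ and $\sigma(\lambda)^2=1+3\lambda n+4n\sqrt{\lambda/\eta}$. The schedule is

$$
\lambda_0=2\ln(n/\delta),\qquad \lambda_{j+1}=\lambda_j\mathrm e^{-\Delta_j},\qquad \Delta_j=\frac1{t\,\sigma(\lambda_j)}.
$$

It stops at the first $\ell$ with $\lambda_\ell\le\eta(\delta/2n)^2$. For $\lambda\le\lambda_0$, the number of stages in $[\lambda/2,\lambda]$ is

$$
O(t\sigma(\lambda))=\tilde O(1+\sqrt n\,\lambda^{1/4}). \tag{1}
$$

There are $O(\log(1/\delta))$ dyadic ranges, so $\ell=\tilde O(\sqrt n)$.

**Lemma 3.** *Let $\rho_j=\pi_{j+1}/\pi_j$.*

*(i) $Z_0,Z_1\in[1-\delta,1]$ and $R/Z_\ell\in[1-\delta,1]$.*

*(ii) $\mathbb E_{\pi_j}\big[(1+\rho_j)\,\mathbf 1\{|\ln\rho_j|>0.1\}\big]\le11\delta$.*

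*(iii) $\Delta_{j+1}\le2\Delta_j$ and $|a_{j+1}-a_j\Delta_{j+1}/\Delta_j|\le0.06$.*

*Proof.* For (i), note that $Z(\lambda)\ge1-n\mathrm e^{-\lambda}$ and $\lambda_1\ge\lambda_0/2$. Also $R/Z(\lambda)=\pi_\lambda(K=0)$, so Lemma 2 applies.

For the other parts, put $\lambda=\mathrm e^\beta$ and $\psi(\beta)=\ln Z(\lambda)+(n-1)\lambda$. Give each node $v\ne r$ a number $N_v\ge0$ of marks. Assign the weight $P(S)\prod_v\lambda^{N_v}/N_v!$ to each configuration in which every component not containing $r$ has a mark. The total weight is $\mathrm e^\psi$, and the marginal of $S$ is $\pi_\lambda$. With $N=\sum_vN_v$, we have $\psi'=\mathbb EN$ and $\psi''=\operatorname{Var}N\ge0$. A Poisson variable of mean $z$, conditioned to be positive, has mean at most $1+z$. Hence $\psi'\le\lambda n+\mathbb EK$.

Brändén and Huh [17, Theorems 4.10 and 2.30] show that, for every matroid and $0<\kappa\le1$, the polynomial $\sum_A\kappa^{-\operatorname{rk}A}\prod_{e\in A}z_e$ is log-concave on the positive orthant. After rescaling and letting $\kappa\to0$, the same holds for the sum over spanning sets. Apply this to $G_\lambda$ with each backup edge replaced by $d$ parallel edges of weight $\lambda/d$, and with weight $q_e/p_e$ on each $e\in E$. Letting $d\to\infty$ shows that $\psi$ is concave as a function of $\lambda$, which means $\psi''\le\psi'$. By Lemma 2, at all parameters up to $\mathrm e\lambda_j$,

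$$
0\le\psi''\le\sigma(\lambda_j)^2,\qquad \left|\frac{d^2\ln Z}{d\beta^2}\right|\le\sigma(\lambda_j)^2. \tag{2}
$$

The ratio $\rho_j$ is the conditional expectation, given $S$, of the corresponding ratio for marked configurations. For $u=\pm t$, $\beta=\ln\lambda_j$ and $\Delta=\Delta_j$, Jensen's inequality gives

$$
\ln\mathbb E_{\pi_j}\rho_j^{\,u}\le\psi(\beta-u\Delta)-\psi(\beta)-u\big[\psi(\beta-\Delta)-\psi(\beta)\big].
$$

The first-order Taylor terms cancel. Since $t\Delta\le1$, Eq. (2) bounds the remainder by $(t^2+t)\Delta^2\sigma(\lambda_j)^2/2\le1$. Each of the two tails in (ii) thus contributes at most $2\mathrm e\cdot\mathrm e^{-0.1(t-1)}\le2\mathrm e\delta$.

Finally, $\sigma(\lambda_{j+1})^2\ge\mathrm e^{-\Delta_j}\sigma(\lambda_j)^2$ gives $\Delta_{j+1}\le2\Delta_j$. The quantity $-a_j/\Delta_j$ equals $d\ln Z/d\beta$ at some point of the $j$th interval. By Eq. (2), the difference in (iii) is at most

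$$
\Delta_{j+1}(\Delta_j+\Delta_{j+1})\,\sigma(\lambda_j)^2\le6/t^2\le0.06 .\qquad∎
$$

### C. Connectivity Register

Different paths of a quantum walk to the same $S$ must interfere. Any data stored with $S$ must therefore be independent of the path, as Ambainis emphasized [14]. We use the cut sketches and layered forests of Ref. [18], with a rule that makes the forests functions of $S$. Some nodes are designated as terminals. In Theorem 1 the only terminal is $r$.

**Lemma 4.** *Fix an integer $k\ge2$. Let $1\le L\le\lceil\log_k(n+1)\rceil$ and $s=k^L$. There is an encoding $D(S)$ in $\tilde O(m)$ bits, which contains $S$ and depends only on $S$ and a random seed, with the following reversible operations.*

- *Build: map $|S\rangle|0\rangle$ to $|D(S)\rangle$, in time $\tilde O(m)$.*
- *Toggle: given $e$, map $|D(S)\rangle$ to $|D(S\triangle\{e\})\rangle$, in time $\tilde O(5^L)$.*
- *Look up: given a node, report that its component has at least $s$ nodes, or else report the component's label, size and number of terminals, in time $\tilde O(1)$.*
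- *List: report how many terminal-free components there are of each occurring size below $s$, in time $\tilde O(\sqrt n)$.*

*For each fixed $S$ and argument, an operation is correct with probability $1-O(\delta)$ over the seed.*

The proof takes the rest of this subsection.

#### 1. Forests

For each level $i\le L$ and each edge, draw an independent $\xi$ with $\Pr(\xi>x)=2^{-x}$. Call $\lfloor\xi\rfloor$ the *height* of the edge at level $i$. Cap the heights at $\lceil\log_2(mL/\delta)\rceil$. The cap is reached with probability at most $\delta$, and we count this as a failure. Level $i$ orders the edges by decreasing height, breaking ties by index.

Let $F_0=\emptyset$. The components of $(V,F_{i-1})$ are the *blocks* of level $i$. A set $X$ is *small* if it is a union of blocks and $|X|<k^i$. Let $\partial X$ be the set of edges of $S$ that leave $X$. Define

$$
A_i=\{\text{first edge of }\partial X:\ X\text{ small},\ \partial X\ne\emptyset\},\qquad F_i=F_{i-1}\cup A_i .
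$$

Run Kruskal's scan on $S$ in the level-$i$ order, starting with the blocks as clusters. When an edge merges two clusters, call these its *sides*. Then *$A_i$ consists of the merging edges that have a small side.* Indeed, a merging edge is the first edge leaving either of its sides. Conversely, if $f$ is the first edge of $\partial X$, no earlier edge leaves $X$, so $f$ is a merging edge with a side inside $X$.

Hence $F_i$ is a forest. Each of its trees either has at least $k^i$ nodes or is a whole component of $(V,S)$, since otherwise the first edge leaving it would be in $A_i$. This has two consequences. First, $F_L$ determines the answers to look-ups. Second, a small set at level $i$ contains fewer than $k$ blocks with nonempty boundary.

To *grow* from a node, start with $X$ equal to its block. While $X$ is small and $\partial X\neq\emptyset$, output the first edge of $\partial X$ and add the block at its other end. This outputs at most $k$ edges, all in $A_i$.

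If $Y$ is a small side of $f$, growth from any node of $Y$ outputs $f$. To see this, suppose $X\subsetneq Y$. Some edge earlier than $f$ leaves $X$, and no such edge leaves $Y$, so growth stays inside $Y$ until $X=Y$. In particular, growing from both endpoints of $f$ decides whether $f\in A_i$.

#### 2. Effect of a toggle

Let primes refer to $S'=S\triangle\{e\}$. Let $U_1$ consist of the endpoints of $e$. Form $U_{i+1}$ by adding to $U_i$ the endpoints of $A_i\triangle A_i'$. Then $U_i$ contains all endpoints of $F_{i-1}\triangle F_{i-1}'$.

If $f\in A_i\setminus A_i'$, every small side of $f$ meets $U_i$. Otherwise that side would also be a union of new blocks and would have the same boundary, giving $f\in A_i'$.

Now count the small clusters that meet $U_i$ during the scan of $S$. This number starts at no more than $|U_i|$ and never increases. It drops at each $f\in A_i\setminus A_i'$, whether $f$ has one small side or two. Thus $|A_i\setminus A_i'|\le|U_i|$. The same holds with $S$ and $S'$ exchanged, so

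$$
|U_{i+1}|\le5|U_i| .
$$

We update the levels in increasing order. At level $i$, grow from every node of $U_i$ in both the old and the new configuration. The edges found include all of $A_i\triangle A_i'$. Test each of them for membership in $A_i'$. In total this takes $O(5^L)$ growth steps and forest changes.

#### 3. Storage

Fix a cyclic order of the half-edges of $G$ at each node, and view these orders as one permutation. For a forest $F$, compose it with the transpositions of the two halves of each edge in $F$. A transposition of elements in different cycles merges those cycles. By induction, each tree of $F$ corresponds to one cycle, consisting of all half-edges at its nodes.

For each of $F_0,\dots,F_L$, list each cycle from its least half-edge and store the list in a treap with fixed random priorities [19]. Every half-edge has a fixed memory address at every level. It stores its pointers, the least half-edge in its subtree, and subtree counts of nodes and terminals (each node being counted at one designated half-edge). This representation is unique.

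A forest change takes a constant number of splits and joins. We perform deletions before insertions. The lists that occur do not depend on the priorities, so all their treaps have depth $O(\log(m/\delta))$, except with probability $\delta$.

To find first edges, label the edges by distinct nonzero elements $\zeta_e$ of a field of characteristic two and size $O(m)$. Put $b=\lceil\log_2(L(n+1)^k/\delta)\rceil$. The power sums $\sum_{e\in Y}(\zeta_e,\zeta_e^2,\dots,\zeta_e^{2b})$ determine any set $Y$ of at most $b$ edges. Deterministic BCH decoding recovers $Y$ in time polynomial in $b$ and $\log m$ [20].

In the treaps of $F_{i-1}$, store these sums over the half-edges of $S$ in each subtree, separately for each level-$i$ height. When we add the sums of the blocks of $X$, internal edges cancel. Decoding the highest nonzero sum therefore finds the first edge of $\partial X$, provided that at most $b$ edges of $\partial X$ share the greatest height.

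For a fixed set of edges, a larger tie requires the $b$ greatest values of $\xi$ to lie within $1$ of the next greatest. By memorylessness this has probability $2^{-b}$. The level-$i$ blocks are independent of the level-$i$ heights, and small sets have at most $(n+1)^k$ different boundaries. A union bound covers all small sets at all levels, for both $S$ and $S'$, with failure probability $O(\delta)$. Each growth step then takes time $\tilde O(1)$.

The encoding also contains bit vectors for $S$ and the $A_i$. Finally, it contains the numbers of terminal-free components of each size below $s$, in a fixed binary tree with subtree sums. Look-ups before and after a toggle suffice to update these numbers. At most $\sqrt{2n}$ of them are nonzero, which gives the listing time. Kruskal's scan builds the whole encoding in time $\tilde O(m)$.

#### 4. Reversibility

Building and reading are made reversible by computing, copying and uncomputing. For a toggle, run the update with a log of its steps. Copy out the nonzero words of $D(S)\oplus D(S')$, sorted by address, and undo the update. Then XOR these words into memory. Repeating the first procedure, now from $D(S')$, produces the same list and so erases it. Every procedure is cut off at its time bound, so it is unitary on all inputs. This proves Lemma 4. ∎

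The guarantee extends to superpositions as in Ref. [14]. Compare with an ideal algorithm that acts on $|S\rangle$ directly, and whose states therefore do not depend on the seed. Before any operation, the part of the ideal state on which that operation fails has expected squared norm $O(\delta)$. Replacing the ideal operations one at a time adds expected error $O(\sqrt\delta)$ per operation.

### D. Reflection Operator

For $S\not\ni e$, put

$$
\theta_e(S)=\frac{w_\lambda(S+e)}{w_\lambda(S)+w_\lambda(S+e)} .
$$

If the endpoints of $e$ lie in the same component, then $\theta_e=q_e$. If they lie in different components $C$ and $C'$, then

$$
\theta_e=\frac{q_e\,y_\lambda(C\cup C')}{q_e\,y_\lambda(C\cup C')+p_e\,y_\lambda(C)\,y_\lambda(C')}\ \ge\ q_e. \tag{3}
$$

Let $\Pi_e$ project onto the span of the vectors $\sqrt{1-\theta_e(S)}\,|S\rangle+\sqrt{\theta_e(S)}\,|S+e\rangle$, and let $\Pi=|\pi_\lambda\rangle\langle\pi_\lambda|$. Every $\Pi_e$ fixes $|\pi_\lambda\rangle$.

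**Lemma 5.** *For every $\lambda>0$, $\sum_{e\in E}(I-\Pi_e)\succeq\eta(I-\Pi)$.*

This can be derived from the theory of matroid walks [21]. We give a direct proof by the Bochner method of Ref. [22].

*Proof.* Call a set $J$ of edges of $G_\lambda$ *admissible* if removing it leaves $G_\lambda$ connected. Let $x_e$ be the odds that $e$ fails, and let $\nu(J)\propto\prod_{e\in J}x_e$ on admissible sets. Put $\nabla_ef(J)=f(J+e)-f(J)$ when $e\notin J$ and $J+e$ is admissible, and $\nabla_ef(J)=0$ otherwise. Define

$$
f^+(J)=\sum_ex_e\nabla_ef(J),\qquad f^-(J)=\sum_{e\in J}\nabla_ef(J-e).
$$

Then $\mathcal Lf=f^+-f^-$ generates an irreducible chain that is reversible for $\nu$. Its Dirichlet form is $\mathcal D(f)=\sum_{J,e}\nu(J+e)(\nabla_ef(J))^2$.

Let $\sum'$ range over $J$ and distinct $e,g\notin J$ with $J+e+g$ admissible, each term weighted by $\nu(J+e+g)$. In $L^2(\nu)$,

$$
\begin{aligned}
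\|f^+\|^2&\ge{\sum}'\,\nabla_ef(J)\,\nabla_gf(J),\\
\|f^-\|^2&=\mathcal D(f)+{\sum}'\,\nabla_ef(J+g)\,\nabla_gf(J+e),\\
\langle f^+,f^-\rangle&={\sum}'\,\nabla_ef(J+g)\,\nabla_gf(J).
\end{aligned}
$$

The pairs omitted in the first line are non-bridges of $G_\lambda-J$ that are equal or form a two-edge cut. This is an equivalence relation, and each class contributes a square. Using the symmetry between $e$ and $g$, we obtain

$$
\|\mathcal Lf\|^2\ge\mathcal D(f)+{\sum}'\big[f(J+e+g)-f(J+e)-f(J+g)+f(J)\big]^2\ge\mathcal D(f).
$$

Every nonzero eigenvalue of $-\mathcal L$ is therefore at least $1$, so $\operatorname{Var}_\nu f\le\mathcal D(f)$.

Under $\nu$, the set $S$ of working edges of $G$ has law $\pi_\lambda$. For a function of $S$ alone, the inequality reads

$$
\operatorname{Var}_{\pi_\lambda}f\le\sum_{e\in E}\sum_{S\not\ni e}\pi_\lambda(S)\,[f(S+e)-f(S)]^2 .
$$

On the vector $\sum_Sf(S)\sqrt{\pi_\lambda(S)}|S\rangle$, the left side is the quadratic form of $I-\Pi$. The quadratic form of $\sum_e(I-\Pi_e)$ is the right side with an extra factor $\theta_e(S)\ge\eta$ in each term. ∎

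We now apply the standard walk construction [23]. Let $|u\rangle$ be the uniform superposition of edges, and put

$$
W=(2|u\rangle\langle u|-I)\sum_e|e\rangle\langle e|\otimes(2\Pi_e-I).
$$

Suppose $|\chi\rangle$ is an eigenvector of $m^{-1}\sum_e(2\Pi_e-I)$ with eigenvalue $\cos\vartheta$, where $0\le\vartheta\le\pi$. Then $|u\rangle|\chi\rangle$ lies in the span of eigenvectors of $W$ with phases $\pm\vartheta$. We have $\vartheta=0$ for $|\pi_\lambda\rangle$. On its orthogonal complement, Lemma 5 gives $\vartheta\ge2\sqrt{\eta/m}$. Repeated phase estimation thus implements the controlled reflection $2\Pi-I$ to error $\delta$, with $O(\sqrt{m/\eta}\log(1/\delta))$ uses of $W$.

To apply $2\Pi_e-I$, copy the bit of $e$ into an ancilla and toggle $e$ if the bit is $1$. The memory now holds $S-e$. Compute $\theta_e$ from two look-ups, apply the corresponding one-qubit reflection to the ancilla, and uncompute $\theta_e$. Toggle $e$ if the ancilla is now $1$, and erase the ancilla using the stored bit of $e$.

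At stage $j$ we take $k=625$ and the least $L\ge1$ with $k^L\ge\min\{n+1,\lambda_0/\lambda_j\}$. Any set with at least $s$ nodes then has $y_\lambda\ge1-\delta/n$ for $\lambda\in\{\lambda_j,\lambda_{j+1}\}$, and we replace this value by $1$. If both endpoints of $e$ lie in such components, the result is $\theta_e=q_e$ whether or not they are connected. The error is $O(\delta)$ in $\theta_e$ and $O(\sqrt\delta)$ in the operator. Since $5^L=s^{1/4}$, a reflection about $|\pi_j\rangle$ or $|\pi_{j+1}\rangle$ takes time

$$
\tilde O\big(\sqrt m\,\min\{n,1/\lambda_j\}^{1/4}\big). \tag{4}
$$

### E. Phase Oracle

The next lemma is a form of the probability-to-phase conversion of Gilyén, Arunachalam and Wiebe [24]. It needs reflections about a state, but no circuit that prepares the state.

**Lemma 6.** *Let $g(S)\in[-1/3,1/3]$, let $\mu=\mathbb E_{\pi_\lambda}g$, and let $\tau$ be real. The map $|\pi_\lambda\rangle\mapsto(1+\mu)^{\mathrm i\tau}|\pi_\lambda\rangle$ can be applied, controlled and to error $\delta$, with $O((1+|\tau|)\log((1+|\tau|)/\delta))$ controlled reflections and evaluations of $g$.*

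*Proof.* By repetition it suffices to treat $|\tau|\le1$. View $g$ as a diagonal operator. One ancilla rotation and one controlled reflection give a unitary whose all-zero ancilla block is $3\Pi g$. This operator has $|\pi_\lambda\rangle$ as an eigenvector with eigenvalue $3\mu$. In the expansion

$$
(1+\mu)^{\mathrm i\tau}=\sum_{d\ge0}\binom{\mathrm i\tau}{d}3^{-d}\,(3\mu)^d ,
$$

the binomial coefficients have modulus at most one. The coefficients of $(3\mu)^d$ thus have total modulus at most $3/2$.

Truncate at degree $d_0$, form the linear combination of unitaries [25], and pad its normalization to $2$. This gives a unitary $Q$ with $\langle\omega|Q|\omega\rangle=z/2$, where $|\omega\rangle=|0\rangle|\pi_\lambda\rangle$ and $|z-(1+\mu)^{\mathrm i\tau}|\le3^{-d_0}$.

The reflection $\Gamma=I-2|\omega\rangle\langle\omega|$ is available, and direct expansion gives

$$
-\langle\omega|Q\Gamma Q^\dagger\Gamma Q|\omega\rangle=\tfrac12z(3-|z|^2)=(1+\mu)^{\mathrm i\tau}+O(3^{-d_0}).
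$$

The output is therefore within $O(3^{-d_0/2})$ of the target. Take $d_0=O(\log(1/\delta))$. ∎

We can now carry out Step 3. Suppose $|c_j-a_j|\le0.1$, which holds for $j=0$ by Lemma 3(i). Let $g_j$ be the function

$$
\mathrm e^{-c_j}\,\frac{w_{j+1}(S)}{w_j(S)}-1=\mathrm e^{a_j-c_j}\rho_j(S)-1 ,
$$

clipped to $[-1/3,1/3]$. The left side depends only on the sizes of the components not containing $r$. The list operation of Lemma 4 evaluates $g_j$ to error $O(\delta)$ in time $\tilde O(\sqrt n)$.

No clipping occurs when $|\ln\rho_j|\le0.1$. By Lemma 3(ii),

$$
\phi_j:=\ln(1+\mathbb E_{\pi_j}g_j)=a_j-c_j+O(\delta). \tag{5}
$$

*Step 3a.* Perform $O(\log(1/\delta))$ Hadamard tests on the operation of Lemma 6 with $\tau=1$. They leave the eigenvector $|\pi_j\rangle$ intact. With probability $1-\delta$, they estimate $\sin\phi_j$ well enough to give $\hat\phi_j$ within $0.01$ of $\phi_j$. Set $c_{j+1}=(c_j+\hat\phi_j)\Delta_{j+1}/\Delta_j$. Lemma 3(iii) gives $|c_{j+1}-a_{j+1}|\le2(0.02)+0.06=0.1$, which continues the induction.

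*Step 3b.* Controlled on bit $i$ of the clock, apply Lemma 6 with $\tau=2^i/\ell$. Summed over the bits, this uses $\tilde O(1+M/\ell)=\tilde O(1/\epsilon)$ reflections and evaluations.

*Step 3c.* Lemma 3(ii) gives $\langle\pi_j|\pi_{j+1}\rangle=\mathbb E_{\pi_j}\sqrt{\rho_j}\ge0.9$. Grover's fixed-point search [26] then maps one state to the other, to error $\delta$, with $O(\log(1/\delta))$ controlled reflections. Its global phase does not depend on the clock.

## IV. COMPLEXITY

### A. Gate Complexity

We first check correctness. Since $0\le y_\lambda\le1$, the product state of Step 2 has overlap at least $\sqrt{Z_0}\ge\sqrt{1-\delta}$ with $|\pi_0\rangle$. Every later operation has error, or expected error, $O(\sqrt\delta)$. Intermediate measurements can be deferred, because their outcomes affect only rotation angles. The number of operations is a fixed polynomial in $n/(\eta\epsilon)$ and $\log(1/\delta)$. For large $c$, the total contribution to the failure probability is below $0.1$.

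In the ideal run, the clock ends in $M^{-1/2}\sum_x\mathrm e^{\mathrm ix\Phi/\ell}|x\rangle$. Since $|\Phi/\ell|<1$, there is no ambiguity modulo $2\pi$. With a suitable constant in $M=\Theta(\ell/\epsilon)$, Step 4 gives $|\hat\Phi-\Phi|\le\epsilon/4$ with probability at least $0.9$. By Lemma 1, Lemma 3(i) and Eq. (5),

$$
\ln R=\sum_ja_j+O(\delta)=\sum_jc_j+\Phi+O(\ell\delta).
$$

Thus $\hat R$ has the required accuracy.

For the running time, each stage uses $\tilde O(1/\epsilon)$ reflections and evaluations of $g_j$. By Eqs. (1) and (4), all stages with $\lambda_j\in[\lambda/2,\lambda]$ together take time

$$
\tilde O\!\left(\big(1+\sqrt n\,\lambda^{1/4}\big)\cdot\frac{\sqrt m\,\min\{n,1/\lambda\}^{1/4}}{\epsilon}\right)=\tilde O\!\left(\frac{\sqrt{mn}}{\epsilon}\right).
$$

There are $O(\log(1/\delta))$ such ranges. The value of $L$ changes $O(\log n)$ times, and each time we uncompute the encoding and rebuild it in time $\tilde O(m)$. Step 1 takes time $\tilde O(n)$ and leaves $m=\tilde O(n)$. The total is $\tilde O(n/\epsilon)$, which proves Theorem 1(a). ∎

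### B. Space Complexity

The encoding, the seed and the reusable workspace occupy $\tilde O(n)$ qubits after Step 1. The clock has $O(\log(n/\epsilon))$ qubits.

### C. Arbitrary Terminal Sets

For Theorem 2 we use no backup edges. Choose $k\ge5^{1/\alpha}$ and $L=\lceil\log_k(n+1)\rceil$. A toggle then takes time $\tilde O(n^\alpha)$, and one look-up decides whether all terminals are connected.

Prepare the product state and build its encoding once, in time $\tilde O(m)$. Define $\Pi_e$ using $\theta_e=q_e$. These projectors commute and their product is the projector $\Pi$ onto the product state. Hence $\sum_e(I-\Pi_e)\succeq I-\Pi$ for arbitrary $p_e$, and Section III D gives a reflection in time $\tilde O(n^\alpha\sqrt m)$.

Amplitude estimation [27] needs one copy of the state and $O(1/\epsilon)$ controlled reflections and look-ups. Together with Lemma 1, this proves Theorem 2. ∎

## V. GATE COUNTS

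We now remove the random-access gates and the connectivity register. Step 1 is done classically.

The components of an $N$-edge graph, with their total node weights, can be computed by a reversible circuit of $\tilde O(N)$ gates. To obtain one, simulate each of the $O(\log N)$ parallel steps of Shiloach and Vishkin [28] with sorting networks, and add up the weights by sorting and prefix sums. This evaluates $g_j$ with $\tilde O(m)$ gates. It remains to implement a reflection at the same cost.

Choose independent uniform edges $e_1,\dots,e_T$ classically, with $T=\lceil(m/\eta)\ln(1/\delta)\rceil$. Measure $\Pi_{e_1},\dots,\Pi_{e_T}$ coherently and in order, recording each outcome in a fresh qubit. Apply a phase $-1$ unless all tests pass, and then undo the measurements.

The state $|\pi_\lambda\rangle$ passes every test. Each $\Pi_e$ preserves its orthogonal complement, so for a unit vector $\chi$ in that complement, Lemma 5 gives

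$$
\mathbb E\,\|\Pi_{e_T}\cdots\Pi_{e_1}\chi\|^2\le(1-\eta/m)^T\le\delta .
$$

The circuit thus implements $2\Pi-I$ with expected error at most $2\sqrt\delta$ on any fixed input. This is what the error analysis of Section IV A requires.

Because the edge sequence is known in advance, we can compute all the $\theta_{e_i}$ by divide and conquer over time, as in offline dynamic graph algorithms [29]. For an interval $\mathcal I\subseteq\{1,\dots,T\}$, let $E_{\mathcal I}=\{e_i:i\in\mathcal I\}$. The *summary* of $\mathcal I$ records, for each endpoint of an edge in $E_{\mathcal I}$, its component in $(V,S\setminus E_{\mathcal I})$. A component is recorded by its label, its size and whether it contains $r$.

The summary of the full interval costs $\tilde O(m)$ gates. For each half $\mathcal I'$ of $\mathcal I$ in turn, proceed as follows.

1. Compute the summary of $\mathcal I'$ from that of $\mathcal I$ and the bits of $E_{\mathcal I}\setminus E_{\mathcal I'}$. This is a component computation of size $O(|\mathcal I|)$.
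2. Process $\mathcal I'$ recursively.
3. Uncompute the summary of $\mathcal I'$. This is possible because the recursive call leaves the inputs of item 1 unchanged.

At an interval of length one, the summary determines $\theta_{e_i}$ through Eq. (3). Two controlled rotations and a CNOT then perform the coherent measurement.

Each of the $O(\log T)$ levels of the recursion costs $\tilde O(T)$ gates. A reflection therefore uses $\tilde O(m)$ gates and qubits. Approximating rotations over Clifford+T adds a polylogarithmic factor. With $\ell=\tilde O(\sqrt n)$ stages and $m=\tilde O(n)$, the totals are

$$
\#\mathrm{CNOT},\ \#\mathrm T\;=\;\tilde O(\ell m/\epsilon)\;=\;\tilde O(n^{3/2}/\epsilon).
$$

This proves Theorem 1(b). ∎

The table compares the all-terminal bounds for a fixed failure probability.

| Algorithm | Model | Error | Cost |
|---|---|---|---|
| Pabst and Nam [8] | quantum circuit | additive | $O(mn/\epsilon)$ |
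| Feng, Guo and Zhang [5] | classical | relative | $\tilde O(m+n^2/\epsilon^2)$ |
| Theorem 1(b) | quantum circuit, classical preprocessing | relative | $\tilde O(m+n^{3/2}/\epsilon)$ |
| Theorem 1(a) | quantum random access | relative | $\tilde O(n/\epsilon)$ |

## VI. CONCLUSION

We have shown that all-terminal reliability can be estimated to relative error $\epsilon$ in quantum time $\tilde O(n/\epsilon)$. This improves on the best known classical bound quadratically in both $n$ and $1/\epsilon$. The backup edges keep the overhead polylogarithmic, because they make large components relevant only in the part of the schedule that has few stages.

Three questions remain open. The first is whether the dependence on $\eta$ in Theorem 1 can be removed. The second is whether near-linear cost is possible without random access. The third is whether the factor $1/\epsilon$ is necessary for an explicitly given graph, for which we prove no lower bound. Our gate counts are asymptotic and include large logarithmic factors, so they do not establish an advantage at any particular network size.

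## Data availability

This work is theoretical. No experiments or simulations were performed.
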